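\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[First eigenfunctions with a given nodal set]{A direct construction of first eigenfunctions with a given nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Enciso and Peralta-Salas: a separating hypersurface in a closed manifold is, for a suitable metric, the nodal set of the first nontrivial eigenfunction of the Laplacian. We choose the eigenfunction first and obtain the metric from an explicit formula, so that neither convergence of spectra nor stability of nodal sets is needed. The argument also covers surfaces and disconnected hypersurfaces, and determines all the regular nodal sets that a first eigenfunction can have.
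\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$. We list its eigenvalues with multiplicity as $0=\la_0<\la_1\leq\la_2\leq\cdots$ and denote by $u_k$ corresponding orthogonal eigenfunctions, so that
\[
\De u_k=-\la_ku_k\,.
\]
Our subject is the question of which hypersurfaces of $M$ can be turned into the nodal set $u_1^{-1}(0)$ by a choice of the metric. All objects will be smooth, and hypersurfaces will be closed, nonempty and embedded.

On surfaces, the case of a single curve was studied by Komendarczyk~\cite{Komen}. Lisi~\cite{Lisi} realized any dividing family of curves as the nodal set of some eigenfunction, and on the sphere Krauz~\cite{Krauz} did so while controlling the index of the eigenvalue up to a constant factor. For $n\geq3$, Enciso and Peralta-Salas proved the following result~\cite[Theorem~1.1]{EP}, of which we will give a new proof.

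\begin{theorem}\label{T.main}
For every connected two-sided hypersurface $\Si\subset M$ there is a metric on $M$ for which $\Si$ is a connected component of $u_1^{-1}(0)$. When $\Si$ separates $M$, one has $u_1^{-1}(0)=\Si$.
\end{theorem}

Two-sided means that $\Si$ has a product neighborhood $(-1,1)\times\Si$, which is automatic if $\Si$ separates. In~\cite{EP} the hypersurface is called orientable, and this hypothesis is used to obtain such a neighborhood. The two notions agree when $M$ is orientable, and the conclusion always fails for one-sided hypersurfaces (Remark~\ref{R.onesided}).

We will actually prove more. Let us say that a possibly disconnected hypersurface $\Si$ \emph{divides $M$ in two} if $M=M_+\cup M_-$, where $M_\pm$ are compact connected smooth domains with $M_+\cap M_-=\pd M_+=\pd M_-=\Si$.

\begin{theorem}\label{T.two}
If $\Si$ divides $M$ in two, there is a metric on $M$ such that $\la_1$ is simple, $u_1^{-1}(0)=\Si$ and $du_1$ does not vanish on $\Si$.
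\end{theorem}

By Courant's theorem, the nodal set of $u_1$ divides $M$ in two whenever $0$ is a regular value, so the hypothesis is also necessary. Theorem~\ref{T.main} is an immediate consequence. Indeed, a connected separating hypersurface divides $M$ in two. If $\Si$ is connected and two-sided but does not separate, one applies Theorem~\ref{T.two} to the boundary of $M_+:=[0,\frac12]\times\Si$, whose complement is diffeomorphic to $M\setminus\Si$ and hence connected.

The proof in~\cite{EP}, which builds on a method of Colin de Verdi\`ere~\cite{Colin}, collapses the complement of a neighborhood of $\Si$ by means of discontinuous metrics. One proves that eigenvalues and eigenfunctions converge, takes a second limit to smooth the metric, and recovers the nodal set from the theorems of Thom and Courant. For separating hypersurfaces there is another proof, by Enciso, Peralta-Salas and Steinerberger~\cite{EPS}, which collapses the neighborhood instead. It stays within a conformal class, at the price of a finer analysis of the two limits.

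Here we work with a single smooth metric and an exact eigenfunction. We solve $\De u=-\la u$ on the two sides of $\Si$, with boundary values $\pm1$, and join the sides by a neck $[-1,1]\times\Si$ on which $u$ is simply the first coordinate. In the neck, the eigenvalue equation expresses one coefficient of the metric as a derivative of another, so there is nothing left to solve. An application of the Cauchy--Schwarz inequality on $[0,1]$ then shows that $\la=\la_1$. The only analysis required is the classical theory of the Dirichlet problem and the Poincar\'e and trace inequalities, all for a fixed metric.

The idea of fitting the metric to a given solution goes back at least to Calabi's work on harmonic forms~\cite{Calabi}. The closest precedents of our construction are two-dimensional. Lisi~\cite{Lisi} joins a subharmonic and a superharmonic function across a cylinder and reads off the area form from the equation, while Krauz~\cite{Krauz} interpolates the metric where the function has no critical points and bounds the index by Neumann bracketing. That a dumbbell has only one small positive eigenvalue is also a familiar principle (cf.~\cite{Cheeger} and~\cite[Lemma~2.1]{EPS}). What we add is an explicit neck, in any dimension, for which the equation holds exactly and the index can be computed in a few lines.

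Theorem~\ref{T.two} is proved in Section~\ref{S.main}. In Section~\ref{S.appl} we apply the same construction to higher eigenfunctions and to manifolds with boundary. We do not address the conformal statement of~\cite{EPS}, nor the variants in~\cite{EP} that control several eigenfunctions of one metric.

\section{Proof of the main theorem}\label{S.main}

Suppose that $\Si$ divides $M$ in two. Fix any metric $g_0$ on $M$, let $dS$ be the measure that it induces on $\Si$, and let $N$ be the disjoint union of $M_+$ and $M_-$. Integrals over $N$ and $\pd N$ refer to $g_0$. By the Poincar\'e and trace inequalities, there is $\de>0$ such that
\begin{equation}\label{poincare}
4\de\bigg(\int_N\vp^2+\int_{\pd N}\vp^2\bigg)\leq\int_N|d\vp|^2
\end{equation}
for every smooth $\vp$ with zero mean on each of the two components of $N$.

\subsubsection*{Step 1: The eigenfunction}

Let $Gf$ denote the solution of $-\De_{g_0}w=f$ in $N$ with $w|_{\pd N}=0$. The operator $G$ is bounded on $C^1(N)$ by the Schauder estimates, and it preserves nonnegativity by the maximum principle (see~\cite[Chapters~3 and~6]{GT} for the elliptic theory used in this paragraph). Hence we can fix $\la\in(0,\de)$ so small that
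\[
v:=1+\la\, G1+\la^2G^21+\cdots
\]
converges in $C^1(N)$ and satisfies $v\geq1$ and $|dv|<\de$. Since $v=1+\la Gv$, this function is smooth up to the boundary, equals $1$ there, and satisfies $-\De_{g_0}v=\la v>0$. Thus $v$ is strictly superharmonic and attains its minimum at every boundary point, so Hopf's lemma gives $dv\neq0$ on $\pd N$. Setting $u:=\pm v$ on $M_\pm$, we have, for some $\ka>0$,
\begin{equation}\label{sides}
\De_{g_0}u=-\la u\quad\text{in }N\,,\qquad \ka\leq|du|<\de\quad\text{on }\pd N\,.
\end{equation}

The flow of $\nabla u/|\nabla u|^2$ identifies a collar of $\pd M_\pm$ with $\{1\leq\pm t<1+r\}\times\Si$ for some $r>0$, in such a way that $(\pm1,y)$ is the point $y\in\Si$, $u=t$, and $\pd_t$ is orthogonal to the slices $\{t\}\times\Si$. We use these coordinates to insert the neck $\Om:=[-1,1]\times\Si$ between the two sides, obtaining a closed manifold
\[
M':=M_-\cup\Om\cup M_+\,,
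\]
and we put $u:=t$ on $\Om$. Then $u$ is smooth on $M'$, its zero set is $\{0\}\times\Si$, and $du\neq0$ there.

Attaching a collar does not change $M_\pm$, and the result of gluing two manifolds along a given identification of their boundaries is independent of the collars used, up to a diffeomorphism that preserves each piece~\cite[Chapter~8]{Hirsch}. So there is a diffeomorphism $M'\to M$ that takes $\{0\}\times\Si$ to $\Si$. It is therefore enough to extend $g_0$ from $N$ to a metric $g$ on $M'$ whose first nontrivial eigenspace is spanned by $u$.

\subsubsection*{Step 2: The metric}

Consider metrics of the form
\begin{equation}\label{metric}
g=\frac mp\,dt^2+(mp)^{\frac1{n-1}}\,h_t\,,
\end{equation}
where $m(t,y)$ and $p(t,y)$ are positive and each $h_t$ is a metric on $\Si$ with measure $dS$. For such a metric,
\begin{equation}\label{formulas}
dV=m\,dt\,dS\,,\qquad |d\vp|^2\,dV\geq p\,(\pd_t\vp)^2\,dt\,dS\,,\qquad \De t=\frac{\pd_tp}m\,.
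\end{equation}
In particular, $u=t$ solves $\De u=-\la u$ if and only if
\begin{equation}\label{ode}
\pd_tp=-\la\,t\,m\,.
\end{equation}

On the two collars we have $g_0=a^2dt^2+\tilde h_t$. If $b\,dS$ is the measure of $\tilde h_t$, this is of the form~\eqref{metric} with coefficients $m_0:=ab$, $p_0:=b/a$ and $h_t:=b^{-2/(n-1)}\tilde h_t$. By~\eqref{sides}, the pair $m_0,p_0$ satisfies~\eqref{ode}. At $t=\pm1$ we have $b=1$, so $p_0=|du|\in[\ka,\de)$ and $t\,\pd_tp_0<0$ there.

Extend the function $p_0$ and the metrics $h_t$ smoothly to $|t|\leq1$ in any way, rescaling $h_t$ pointwise so that its measure is still $dS$. By continuity, we can fix $\eta\in(0,\frac12)$ such that $(1+2\de)\,\eta\leq\ka/4$ and
\begin{equation}\label{eta}
p_0<\de-\eta\quad\text{and}\quad t\,\pd_tp_0<0\qquad\text{for }1-\eta\leq|t|\leq1\,.
\end{equation}
Take a smooth cutoff $\chi(t)$ that equals $1$ for $|t|\leq1-\eta$, vanishes for $|t|\geq1$ and satisfies $t\chi'\leq0$. We set
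\[
p:=\chi\,(\de-\eta t^2)+(1-\chi)\,p_0
\]
and \emph{define} $m$ by~\eqref{ode}, that is,
\[
\la m:=2\eta\,\chi-(1-\chi)\,\frac{\pd_tp_0}t-\frac{\chi'}t\,(\de-\eta t^2-p_0)\,.
\]
This function is smooth, as it equals $2\eta$ for $|t|\leq1-\eta$, and it is positive by~\eqref{eta}. Hence $p$ decreases as $t$ moves away from $0$, and so
\[
\ka\leq p\leq\de\quad\text{in }\Om\,.
\]
For $|t|\geq1$ we have $p=p_0$ and $m=m_0$. Therefore~\eqref{metric} extends $g_0$ to a smooth metric $g$ on $M'$, and $\De u=-\la u$ on all of $M'$.

\subsubsection*{Step 3: $\la$ is the first nontrivial eigenvalue}

Fix $y\in\Si$, which we omit from the notation. We have
\[
\la\int_0^1t\,m\,dt\leq\de-\ka\,,\qquad
\la\int_0^1(1-t)\,m\,dt\leq\eta+2\eta\de\leq\frac\ka4\,.
\]
Indeed, the first expression is $p(0)-p(1)$ by~\eqref{ode}. The second bound follows from the first, because $\la m=2\eta$ on $[0,1-\eta]$ and $1-t\leq2\eta t$ on $[1-\eta,1]$. Adding the two, we get $\la\int_0^1m\,dt\leq\de$.

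Let $\vp\in C^\infty(M')$. As $p\geq\ka$, the Cauchy--Schwarz inequality gives
\[
\vp(t)^2\leq2\vp(1)^2+\frac{2(1-t)}\ka\int_0^1p\,(\pd_s\vp)^2\,ds\qquad\text{for }0\leq t\leq1\,.
\]
Multiplying by $\la m$ and integrating,
\[
\la\int_0^1\vp^2\,m\,dt\leq2\de\,\vp(1)^2+\frac12\int_0^1p\,(\pd_t\vp)^2\,dt\,.
\]
The same holds on $[-1,0]$, with $\vp(-1)$ in place of $\vp(1)$. We now integrate over $y\in\Si$ and use~\eqref{formulas} to obtain
\[
\la\int_\Om\vp^2\,dV\leq2\de\int_{\pd N}\vp^2+\frac12\int_\Om|d\vp|^2\,dV\,.
\]
If $\vp$ has zero mean on each component of $N$, we add $\la\int_N\vp^2$ to both sides and conclude, from $\la<\de$ and~\eqref{poincare}, that
\[
\la\int_{M'}\vp^2\,dV\leq\frac12\int_{M'}|d\vp|^2\,dV\,.
\]
Only two linear conditions have been imposed on $\vp$, so they are met by some nonzero combination of the first three eigenfunctions $u_0,u_1,u_2$ of $g$. Hence $\la_2\geq2\la$. Since $\la$ is a positive eigenvalue, it must be $\la_1$, it is simple, and $u_1$ is a multiple of $u$. This proves Theorem~\ref{T.two}, and with it Theorem~\ref{T.main}.\qed

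\begin{remark}\label{R.onesided}
Two-sidedness cannot be dropped from Theorem~\ref{T.main}, even for an orientable hypersurface such as $\mathbb{RP}^3\subset\mathbb{RP}^4$. Suppose that a connected one-sided $\Si$ is a component of the nodal set $Z$ of an eigenfunction $u$ with eigenvalue $\la$. Take a tubular neighborhood $T$ of $\Si$ so thin that its first Dirichlet eigenvalue exceeds $\la$. Then $T\setminus\Si\cong(0,1)\times\widetilde\Si$, with $\widetilde\Si$ connected. As $\Si$ is a component of the compact set $Z$, some hypersurface in $T\setminus Z$ separates $\Si$ from $\pd T$. One of its components, $S$, meets a generic segment $(0,1)\times\{y\}$ an odd number of times. Thus $S$ is homologous mod~$2$ in $T\setminus\Si$ to a slice, and so it bounds a compact domain $D\subset T$ containing $\Si$. Since $u$ has a strict sign on $S$, the maximum principle for $\De+\la$ shows that $u$ has no zeros in $D$, a contradiction.
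\end{remark}

\section{Applications}\label{S.appl}

Two features of the proof can be exploited further: the connectedness of $M_\pm$ served only to count the conditions in~\eqref{poincare}, and the two halves of the neck were treated separately.

\subsection{Higher eigenfunctions}

Courant's theorem states that an eigenfunction with eigenvalue $\la_j$ has at most $j+1$ nodal domains. The next result shows that every regular zero set occurs at the lowest index that this bound allows. For curves on the sphere it sharpens the index estimate in~\cite{Krauz}, although without the area and curvature bounds obtained there.

\begin{proposition}
Let $0$ be a regular value of $f\in C^\infty(M)$, and suppose that the complement of $\Si:=f^{-1}(0)$ has $k+1\geq2$ components. Then $M$ carries a metric for which $\la_k$ is simple and $u_k^{-1}(0)=\Si$.
\end{proposition}

\begin{proof}
Repeat Section~\ref{S.main} with $M_\pm:=\{\pm f\geq0\}$. Now $N$ has $k+1$ components, so~\eqref{poincare} holds under $k+1$ linear conditions and Step~3 gives $\la_{k+1}\geq2\la$. As $u$ has $k+1$ nodal domains, Courant's theorem excludes $\la=\la_j$ for $j<k$. Thus $\la_{k-1}<\la=\la_k<\la_{k+1}$.
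\end{proof}

\subsection{Manifolds with boundary}

We can also recover, and extend to surfaces, the result of~\cite{EP} on Dirichlet eigenfunctions, which is related to Payne's conjecture. Here nodal sets are taken in the interior of the manifold.

\begin{proposition}
Let $\Si$ be a connected two-sided hypersurface in the interior of a compact connected manifold $M$ with boundary, of dimension $n\geq2$. For some metric on $M$, the nodal set of the second Dirichlet eigenfunction has $\Si$ as a component, and it equals $\Si$ when $\Si$ separates.
\end{proposition}

\begin{proof}
After adding a parallel copy of $\Si$ if it does not separate, we can cut $M$ into two connected pieces $M_\pm$ as before. The boundary of $N$ now includes $\pd M$, and we define $\de$, $\la$, $v$ and $\ka$ using all of $\pd N$. Besides inserting $\Om$, we attach a half neck $\{0\leq\pm t\leq1\}\times S$ to each component $S$ of $\pd M\cap M_\pm$, which does not change the diffeomorphism type. On the half necks we define $u$ and $g$ by the same formulas. Then $u$ vanishes on the new boundary, so it is a Dirichlet eigenfunction with eigenvalue $\la$. Step~3 shows that the third Dirichlet eigenvalue is at least $2\la$, and $\la$ is not the first one because $u$ changes sign. Hence $\la$ is the second Dirichlet eigenvalue, and it is simple.
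\end{proof}

\end{document}
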